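# Attributed Graph Alignment by a Change of Measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Wang, Wang and Wang proved achievability and converse bounds for the exact alignment of attributed Erdős–Rényi graphs. The hardest part of their proof is the sparse regime, where the union bound loses a factor of two. We recover this factor by a change of measure. On a typical set, the law of the graph pair is at most a controlled multiple of the law of a more strongly correlated pair, and the ordinary Bhattacharyya bound for that pair suffices. The result is one sufficient condition, with no sparsity assumption, that contains both of their achievability theorems. Together with a shortened form of their converse, it gives a self-contained proof of their threshold, including its additive $\omega(1)$ precision.

## I. Introduction

In graph alignment, two networks describe the same population, and the names in one of them have been hidden. The task is to restore the names. Zhang, Wang, Wang and Wang [1] studied a version in which $n$ users are linked to each other and also to $m$ publicly labeled attributes. Let $p_{11}$ and $q_{11}$ be the probabilities that a user-user pair and a user-attribute pair, respectively, form an edge in both graphs. Under mild conditions on density and correlation, stated in Corollary 1, they proved the following threshold.

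- If $np_{11}+mq_{11}-\log n\to\infty$, all users can be identified with high probability (w.h.p.).
- If $np_{11}+mq_{11}-\log n\to-\infty$, they cannot.

The difficulty lies in the first statement. A permutation that moves $k$ users moves about $k(n-k/2)$ user pairs. The evidence against it, per moved user, therefore halves as $k$ grows to $n$, and a plain union bound misses the threshold. In [1], this is repaired by a long analysis of the model conditioned on its number of common edges. *Can the threshold be reached using product measures only?*

We show that it can. The contributions are as follows.

1. ***Proof technique.*** We discard all alignments with atypically few common edges. On the remaining ones, we bound the likelihood by a multiple of the likelihood in the same model with a larger $p_{11}$. The standard bound then applies unchanged, and no conditional distribution is needed.
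2. ***One achievability theorem.*** The argument yields a single condition that implies both Theorem 1 and Theorem 2 of [1].

### A. Related work

The correlated Erdős–Rényi model is due to Pedarsani and Grossglauser [2]. Cullina and Kiyavash found its exact alignment threshold in the sparse regime [3], [4], and the achievability proof in [1] extends theirs. Both [1] and [4] identify a shortage of common edges as the reason why the union bound fails, and both mark common edges with a variable in a generating function. These are the closest precedents for our argument.

Wu, Xu and Yu [5] gave a different analysis that also covers dense graphs. A third approach uses the $k$-core estimator [6], [7], which Yang and Chung [8] combined with Gaussian attributes. Models in which both edges and attributes are Gaussian are treated in [9], [10].

Several of our ingredients are borrowed, although all are proved here. Lemma 4 is the cycle bound of [1], [4], and its proof by traces comes from Cullina, Mittal and Kiyavash [11]. Restricting a union bound to a good region and tilting a measure are classical devices in coding theory, associated with Gallager's bounds [12]. Shirani, Garg and Erkip [13] used typicality to select alignments. Our converse is the argument of [1], with inequalities in place of exact moment formulas. The step that we have not found in earlier work is the reduction of the sharp threshold to the plain bound for a tilted model, through Lemmas 3 and 5.

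## II. Model

***Vertices and edges.*** The users are $[n]=\{1,\dots,n\}$, and there are $m$ attribute vertices. Let $\mathcal E_{\rm u}$ be the set of the $N=\binom n2$ user pairs, and let $\mathcal E_{\rm a}$ be the set of the $nm$ user-attribute pairs. A graph is a function $\mathcal E_{\rm u}\cup\mathcal E_{\rm a}\to\{0,1\}$.

In the model $\mathcal G(n,\boldsymbol p;m,\boldsymbol q)$, the values $(G_1(e),G_2(e))$ are independent over $e$. The value $(i,j)\in\{0,1\}^2$ has probability $p_{ij}$ on $\mathcal E_{\rm u}$ and $q_{ij}$ on $\mathcal E_{\rm a}$. All parameters may depend on $n$. Correlations are nonnegative, that is,
$$p_{11}p_{00}\ge p_{10}p_{01},\qquad q_{11}q_{00}\ge q_{10}q_{01}. \tag{1}$$
We write $X=(G_1,G_2)$ and denote its probability mass function by $P$.

***Anonymization.*** A permutation of the users acts on vertex pairs, leaving the attributes fixed. For a pair of graphs $x=(g,h)$, put $x^\pi=(g,h\circ\pi)$. Let $\Pi^*$ be a uniform permutation of $[n]$, independent of $X$. We observe $Y=(G_1,G_2')$, where $G_2'\circ\Pi^*=G_2$. Exact alignment means recovering $\Pi^*$ from $Y$.

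***The MAP estimator.*** Since $\mathsf P(\Pi^*=\sigma,\,Y=y)=P(y^\sigma)/n!$, the maximum a posteriori (MAP) estimator maximizes $P(Y^\sigma)$ over $\sigma$. Its error probability $P_{\rm e}$ is the smallest among all estimators, however ties are broken. We index the candidates as $\sigma=\Pi^*\pi$. Then $Y^\sigma=X^\pi$, and the correct candidate is $\pi=\mathrm{id}$.

## III. Main results

Logarithms are natural. As in [1], let
$$\psi_{\rm u}=(\sqrt{p_{11}p_{00}}-\sqrt{p_{10}p_{01}})^2,\qquad \psi_{\rm a}=(\sqrt{q_{11}q_{00}}-\sqrt{q_{10}q_{01}})^2 .$$
Our sufficient condition is expressed through
$$D=\frac{n\psi_{\rm u}}{2-p_{00}}+m\psi_{\rm a}.$$
Each statement below implies the statement with the same number in [1].

**Theorem 1 (General achievability).** *If $D-\log n\to\infty$, then $P_{\rm e}\to0$.*

Theorem 1 of [1] has the denominator $2$ in place of $2-p_{00}$. With the smaller denominator, the next theorem becomes a special case.

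**Theorem 2 (Achievability in the sparse regime).** *Suppose that*
$$p_{11}=O\Big(\frac{\log n}{n}\Big),\qquad p_{10}+p_{01}=O\Big(\frac1{\log n}\Big),\qquad \frac{p_{10}p_{01}}{p_{11}p_{00}}=O\Big(\frac1{(\log n)^3}\Big). \tag{2}$$
*If $np_{11}+m\psi_{\rm a}-\log n\to\infty$, then $P_{\rm e}\to0$.*

**Theorem 3 (Converse).** *If*
$$-n\log(1-2p_{11}+2p_{11}^2)-m\log(1-2q_{11}+2q_{11}^2)-2\log n\to-\infty, \tag{3}$$
*then $P_{\rm e}\to1$.*

The conclusion stated in [1] is that $P_{\rm e}$ stays bounded away from zero.

The threshold from the introduction uses the subsampling description of the model. A parent graph contains each user pair with probability $p$ and each user-attribute pair with probability $q$. For $i=1,2$, the graph $G_i$ independently retains these two kinds of edges with probabilities $s_{{\rm u},i}$ and $s_{{\rm a},i}$.

**Corollary 1 (Threshold).** *Suppose that $p$ and $q$ are bounded away from $1$ and that*
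$$s_{{\rm u},1}s_{{\rm u},2}=\Omega\Big(\frac{(\log n)^4}{n}\Big),\qquad s_{{\rm a},1}s_{{\rm a},2}=\Omega\Big(\frac{(\log n)^3}{m}\Big). \tag{4}$$
*If $np_{11}+mq_{11}-\log n$ tends to $+\infty$, then $P_{\rm e}\to0$. If it tends to $-\infty$, then $P_{\rm e}\to1$.*

The corollary is derived in the Appendix.

## IV. Comparison

### A. Earlier proofs

The proof of Theorem 2 in [1], following [4], conditions on the total number of common edges and then on the number of those that a permutation moves. It extracts coefficients from a generating function, splits a hypergeometric variable into a bulk and a tail, truncates the union bound, and averages over the conditioning. Here these steps are replaced by a pointwise inequality between two product measures (Lemma 5) and the concavity of a quadratic.

The proof in [5] treats permutations near to and far from the truth by different arguments, each with its own moment generating function. The $k$-core proof in [8] shows that the core is matched correctly, bounds its size, and then matches the remaining users in a second stage. Both results require a margin of $\epsilon\log n$, whereas Theorem 2 allows any margin tending to infinity. Our proof handles all permutations with one estimate and keeps that precision.

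### B. Special cases

For $m=0$, Theorem 1 gives the condition $n\psi_{\rm u}\ge(2-p_{00})\log n+\omega(1)$, which contains the achievability results of [4]. For dense graphs in the symmetric subsampling model, the condition $n\psi_{\rm u}\ge(1+\epsilon)\log n$ of [5] is better, and we do not recover it. For bipartite graphs, where $p_{00}=1$, no tilt is needed and our proof reduces to that of [11].

## V. Proof of the converse

Let $H=G_1\wedge G_2$ be the graph of common edges. Following [1], call two users $i,j$ *indistinguishable* if $H(\{i,v\})=H(\{j,v\})$ for every user or attribute $v\notin\{i,j\}$. Let $W$ be the number of indistinguishable pairs.

**Lemma 1.** *If $\tau$ is the transposition of two indistinguishable users, then $P(X^\tau)\ge P(X)$.*

**Lemma 2.** *Under (3), $W\to\infty$ in probability.*

*Proof of Theorem 3.* Let the MAP estimator break ties uniformly. By Lemma 1, at least $W$ wrong candidates score as high as the correct one. Hence $1-P_{\rm e}\le\mathsf E[1/(1+W)]$, which tends to zero by Lemma 2. ∎

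*Proof of Lemma 1.* The transposition preserves $H$, so every vertex pair with value $(1,1)$ in $X$ also has that value in $X^\tau$. Suppose that $X^\tau$ has $d\ge0$ more such pairs than $X$ in $\mathcal E_{\rm u}$. Each graph keeps its number of user-user edges. So the counts of $(1,0)$ and $(0,1)$ each fall by $d$, and the count of $(0,0)$ rises by $d$.

In the product that defines $P$, a factor $(p_{10}p_{01})^d$ is thus replaced by $(p_{11}p_{00})^d$, which is no smaller by (1). The same reasoning applies on $\mathcal E_{\rm a}$. ∎

*Proof of Lemma 2.* Put $a=p_{11}^2+(1-p_{11})^2$ and $b=q_{11}^2+(1-q_{11})^2$. A given pair is indistinguishable with probability $\theta=a^{n-2}b^m$, so $\mu=\mathsf E W=N\theta$. Condition (3) says that $n^2a^nb^m\to\infty$. This forces $\mu\to\infty$ and $a\to1$.

To bound the probability that two distinct pairs are both indistinguishable, consider only the edges to vertices outside both pairs.

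- If the pairs are disjoint, the probability is at most $(a^{n-4}b^m)^2=\theta^2/a^4$.
- If they share a user, three users must agree at every outside vertex. Since $z^3+(1-z)^3\le(z^2+(1-z)^2)^{3/2}$ on $[0,1]$, the probability is at most $(a^{n-3}b^m)^{3/2}=(\theta/a)^{3/2}$.

Therefore
$$\mathsf E W^2\le\mu+n^3(\theta/a)^{3/2}+\mu^2/a^4=\mu+O(\mu^{3/2})+(1+o(1))\mu^2 .$$
Thus $\mathsf{Var}\,W=o(\mu^2)$, and Chebyshev's inequality gives $W\ge\mu/2$ w.h.p. ∎

## VI. Proof of the general achievability

We state three lemmas, deduce Theorem 1, and then prove the lemmas.

Let $R(x)$ be the number of user pairs that are edges in both graphs of $x$. Define the typical set and the truncated likelihood by
$$\mathcal T=\{x: R(x)\ge Np_{11}-n^{5/4}\sqrt{p_{11}}\},\qquad F=P\cdot\mathbf 1_{\mathcal T}.$$
For a nonnegative function $f$ on pairs of graphs, define the Bhattacharyya sum
$$B_\pi(f)=\sum_x\sqrt{f(x)f(x^\pi)} .$$
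If $f\le Kf'$ pointwise, then $B_\pi(f)\le KB_\pi(f')$.

**Lemma 3 (Union bound).** $\displaystyle P_{\rm e}\le n^{-1/2}+\sum_{\pi\ne\mathrm{id}}B_\pi(F)$.

**Lemma 4 (Cycle bound).** *For any $\boldsymbol p,\boldsymbol q$ and any $\pi$ that moves exactly $k$ users,*
$$B_\pi(P)\le\exp\big\{-k\big[(n-\tfrac k2-1)\psi_{\rm u}+m\psi_{\rm a}\big]\big\}.$$

**Lemma 5 (Change of measure).** *Let $p_{11}>0$ and $\varepsilon\ge0$. There is a model $\mathcal G(n,\tilde{\boldsymbol p};m,\boldsymbol q)$ whose mass function $\tilde P$ and parameter $\tilde\psi_{\rm u}$ satisfy*
$$F\le\exp\{n^2\varepsilon^2+2n^{5/4}\varepsilon\}\,\tilde P,\qquad \tilde\psi_{\rm u}\ge\frac{(\sqrt{\psi_{\rm u}}+\varepsilon\sqrt{p_{00}})^2}{(1+\varepsilon)^4}.$$

The gain in $\tilde\psi_{\rm u}$ is linear in $\varepsilon$, while the main cost is quadratic. We will take $\varepsilon$ proportional to $k$, so that the gain offsets the term $-k/2$ in Lemma 4.

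*Proof of Theorem 1.* We claim that, for all large $n$ and every $\pi$ that moves $k\ge2$ users,
$$B_\pi(F)\le\exp\{-k(\min\{D,2\log n\}-1)\}. \tag{5}$$
At most $n^k$ permutations move exactly $k$ users. So (5) and Lemma 3 give
$$P_{\rm e}\le n^{-1/2}+\sum_{k\ge2}\delta^k,\qquad \delta=e^{1+\log n-\min\{D,2\log n\}}\to0,$$
which proves the theorem.

If $\psi_{\rm u}=0$ or $n\psi_{\rm u}>4\log n$, then (5) follows directly from $F\le P$ and Lemma 4. So assume that $0<\psi_{\rm u}\le4(\log n)/n$. By (1), we then have $p_{11}>0$. Set
$$\alpha=\frac kn,\qquad \gamma=\frac1{2-p_{00}}\in[\tfrac12,1],\qquad t=\alpha\gamma p_{00}=\alpha(2\gamma-1)\in[0,1].$$
Apply Lemma 5 with $\varepsilon=\alpha\gamma\sqrt{p_{00}\psi_{\rm u}}$. This choice gives
$$\varepsilon\sqrt{p_{00}}=t\sqrt{\psi_{\rm u}},\qquad n^2\varepsilon^2=kn\psi_{\rm u}\gamma t,\qquad \varepsilon\le\alpha\sqrt{\psi_{\rm u}} .$$
It follows, uniformly in $\pi$, that $2n^{5/4}\varepsilon\le2kn^{1/4}\sqrt{\psi_{\rm u}}=o(k)$ and
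$$\tilde\psi_{\rm u}\ge(1+t)^2\psi_{\rm u}(1-4\varepsilon)\ge(1+t)^2\psi_{\rm u}-16\psi_{\rm u}^{3/2}=(1+t)^2\psi_{\rm u}-o(1/n).$$
Lemma 4, applied to $\tilde P$, now yields
$$
\begin{aligned}
B_\pi(F)&\le e^{kn\psi_{\rm u}\gamma t+o(k)}\,B_\pi(\tilde P)\\
&\le\exp\Big\{-k\Big(n\psi_{\rm u}\big[(1-\tfrac\alpha2)(1+t)^2-\gamma t\big]+m\psi_{\rm a}-o(1)\Big)\Big\}.
\end{aligned}
$$
The product $(1-\frac\alpha2)(1+t)=(1-\frac\alpha2)(1+(2\gamma-1)\alpha)$ is concave in $\alpha$. It equals $1$ at $\alpha=0$ and $\gamma$ at $\alpha=1$, so it is at least $\gamma$ on $[0,1]$. The expression in square brackets is therefore at least $\gamma(1+t)-\gamma t=\gamma$. Hence $B_\pi(F)\le e^{-k(D-o(1))}$, which proves (5). ∎

*Proof of Lemma 3.* Since $R(X)\sim\mathrm{Bin}(N,p_{11})$, Chebyshev's inequality gives $\mathsf P(X\notin\mathcal T)\le n^{-1/2}$. (If $p_{11}=0$, this probability is zero.)

The MAP estimator is at least as good as an estimator that maximizes $F(Y^\sigma)$. The latter can fail only if $F(X^\pi)\ge F(X)$ for some $\pi\ne\mathrm{id}$. For each such $\pi$,
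$$\mathsf P\big(X\in\mathcal T,\ F(X^\pi)\ge F(X)\big)=\sum_xF(x)\,\mathbf 1\{F(x^\pi)\ge F(x)\}\le B_\pi(F).$$
Summing over $\pi$ proves the lemma. ∎

*Proof of Lemma 4.* The sum $B_\pi(P)$ factors over the cycles of $\pi$ acting on vertex pairs. Let $Z$ be the $2\times2$ matrix with entries $\sqrt{p_{ij}}$. A cycle of length $\ell$ in $\mathcal E_{\rm u}$ contributes
$$\sum_{g,h\in\{0,1\}^\ell}\ \prod_{i=1}^\ell Z_{g_ih_i}Z_{g_ih_{i+1}}=\operatorname{tr}\big((Z^{\mathsf T}Z)^\ell\big)=\lambda_1^\ell+\lambda_2^\ell ,$$
where $h_{\ell+1}=h_1$ and $\lambda_1,\lambda_2\ge0$ are the eigenvalues of $Z^{\mathsf T}Z$. They satisfy $\lambda_1+\lambda_2=\sum p_{ij}=1$ and $\lambda_1\lambda_2=(\det Z)^2=\psi_{\rm u}$. So a fixed pair contributes $1$, and for $\ell\ge2$,
$$\lambda_1^\ell+\lambda_2^\ell\le(\lambda_1^2+\lambda_2^2)^{\ell/2}=(1-2\psi_{\rm u})^{\ell/2}\le e^{-\ell\psi_{\rm u}} .$$
The same holds on $\mathcal E_{\rm a}$ with $\psi_{\rm a}$.

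It remains to count the moved pairs. There are $km$ of them in $\mathcal E_{\rm a}$. A user pair that contains a moved user is fixed only if $\pi$ swaps its two members, and at most $k/2$ pairs are swapped. So at least $k(n-k)+\binom k2-\frac k2=k(n-\frac k2-1)$ user pairs are moved. ∎

*Proof of Lemma 5.* Put $\eta=\varepsilon/\sqrt{p_{11}}$. To obtain $\tilde{\boldsymbol p}$, replace $p_{11}$ by $p_{11}(1+\eta)^2=(\sqrt{p_{11}}+\varepsilon)^2$, and then divide all four entries by their new sum
$$S=1+p_{11}(2\eta+\eta^2)\le(1+\varepsilon)^2 .$$
By (1), $\tilde\psi_{\rm u}=(\sqrt{\psi_{\rm u}}+\varepsilon\sqrt{p_{00}})^2/S^2$, which gives the bound on $\tilde\psi_{\rm u}$.

The two mass functions are related by
$$P(x)=S^N(1+\eta)^{-2R(x)}\,\tilde P(x).$$
We use $\log S\le S-1$ and $\eta-\eta^2/2\le\log(1+\eta)\le\eta$. For $x\in\mathcal T$, the logarithm of the prefactor is at most
$$
\begin{aligned}
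&N\log S-2Np_{11}\log(1+\eta)+2n^{5/4}\sqrt{p_{11}}\log(1+\eta)\\
&\qquad\le Np_{11}(2\eta+\eta^2)-Np_{11}(2\eta-\eta^2)+2n^{5/4}\varepsilon\\
&\qquad=2N\varepsilon^2+2n^{5/4}\varepsilon .
\end{aligned}
$$
Since $2N\le n^2$ and $F$ vanishes outside $\mathcal T$, the bound on $F$ follows. ∎

## VII. Proof of achievability in the sparse regime

*Proof of Theorem 2.* By (2), $p_{00}=1-O(1/\log n)$ and
$$\frac{n\psi_{\rm u}}{2-p_{00}}=np_{11}\cdot\frac{p_{00}}{2-p_{00}}\Big(1-\sqrt{\frac{p_{10}p_{01}}{p_{11}p_{00}}}\Big)^2=np_{11}\Big(1-O\Big(\frac1{\log n}\Big)\Big)=np_{11}-O(1).$$
Thus $D-\log n\to\infty$, and Theorem 1 applies. ∎

## VIII. Conclusion and Future Work

The sharp achievability bound for attributed graph alignment follows from the plain Bhattacharyya bound, applied to a model with more common edges. In the dense regime, Theorems 1 and 3 still leave a gap. We tilted only the entry $p_{11}$, and tilting all four entries may narrow that gap. The attributes are never tilted, which suggests trying the same argument on other attribute distributions, such as the Gaussian one in [8].

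## Appendix: Proof of Corollary 1

Let $L=np_{11}+mq_{11}$.

*Achievability.* Put $r=p(1-s_{{\rm u},1})(1-s_{{\rm u},2})\le p$. Then $p_{00}=1-p+r$ and $p_{10}p_{01}=p_{11}r$. Since $\sqrt{1-p+r}-\sqrt r$ decreases in $r$,
$$\psi_{\rm u}=p_{11}\big(\sqrt{1-p+r}-\sqrt r\big)^2\ge p_{11}(1-\sqrt p)^2 .$$
In the same way, $\psi_{\rm a}\ge q_{11}(1-\sqrt q)^2$. Also $1/(2-p_{00})\ge1/(1+p)\ge1-\sqrt p$. Together these give
$$D\ge L\big(1-\sqrt{\max\{p,q\}}\big)^3. \tag{6}$$
In particular, $D\ge cL$ for a constant $c>0$. If $L\ge(2/c)\log n$, then $D\ge2\log n$. Otherwise, (4) gives
$$p=\frac{p_{11}}{s_{{\rm u},1}s_{{\rm u},2}}=O\big((\log n)^{-3}\big),\qquad q=\frac{q_{11}}{s_{{\rm a},1}s_{{\rm a},2}}=O\big((\log n)^{-2}\big),$$
and (6) yields $D\ge L-O(1)$. Hence $L-\log n\to\infty$ implies $D-\log n\to\infty$, and Theorem 1 applies.

*Converse.* For $z\ge0$ we have $1-2z+2z^2\ge e^{-2z}$. The expression in (3) is therefore at most $2(L-\log n)$, and Theorem 3 applies. ∎
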